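\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathscr{S}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\hS}{\widehat{\mathscr{S}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\hM}{\widehat{\mathbf{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}

\begin{document}
\title{Identity in the presence of local units}
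\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stroi\'nski's theorem that a rigid semigroup category is promonoidal. We invert the evaluation map of the candidate unit one object at a time. This needs only a local unit for that object, which any adjunction provides, so no theory of duals has to be developed first. For additive categories, local units are also necessary. As applications, we give short proofs of his results on unital lifts of module categories and on finite tensor categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Duality in a monoidal category is usually expressed by morphisms to and from the unit object. Yet it also occurs where there is no unit, for instance among the projective objects of a non-semisimple finite tensor category. Such a category is a \emph{semigroup category}: it has an associative tensor product and nothing more.

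Stroi\'nski \cite{St} defines adjunctions in a semigroup category $\cS$ by replacing the unit and the counit with their left and right actions on $\cS$ (Definition~\ref{adj} below). He calls $\cS$ \emph{rigid} if every object has a dual on each side. His main result says that the missing unit can then be found in the category $\hS$ of presheaves on $\cS$.

\begin{thmA}[{\cite[Theorem~A]{St}}; Theorem~\ref{main}]\label{A}
Let $\cS$ be a rigid semigroup category. Under Day convolution $\hS$ is monoidal, and the Yoneda embedding is a semigroup embedding whose image consists of rigid objects. The presheaves
\[
J(H)=\Hom_{\mathrm{Mod}\text{-}\cS}(H\boxtimes-,\Id)
\quad\text{and}\quad
J'(H)=\Hom_{\cS\text{-}\mathrm{Mod}}(-\boxtimes H,\Id)
\]
are isomorphic, and each is a unit object of $\hS$.
\end{thmA}

Candidates of this form go back to Houston \cite{Hou}, who treated the braided and symmetric cases. Under finiteness assumptions, units were built from bar complexes in \cite{BEO}, \cite{Co2} and \cite{KMZ}. In full generality we know only the two arguments of \cite{St}.

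The first, in \cite[Section~2]{St}, shows that $H\mapsto H\boxtimes-$ is fully faithful, deduces that duals are functorial, and feeds both facts into a chain of six coend isomorphisms. The isomorphism $J\simeq J'$ follows there from uniqueness of units, and is made explicit by a separate calculation with double duals. The second, in \cite[Subsection~3.3]{St}, shows by several diagram chases that a certain coequalizer is a unit.

We work instead with the evaluation map $J\boxtimes K\to K$. It is natural by construction, so its invertibility can be checked for a single $K$, with no compatibility between the duals of different objects. The zigzag axiom gives a section, and one use of naturality shows that this section is an inverse (Lemma~\ref{key}). The mirror statement holds for $J'$, and a left unit and a right unit always agree. We need neither the preliminary results of the first argument nor the coequalizer of the second.

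The section is the one used in \cite[Subsection~3.3]{St}, and that argument is the closest to ours. The calculation is modelled on the classical proof that a ring $R$ with local units satisfies $R\otimes_RR\simeq R$ (see \cite[Lemma~2.4]{VV}), and on the similar argument for well-pointed endofunctors \cite{Ke}. Our local units are lax units in the sense of Ko--Mazorchuk--Zhang \cite{KMZ}.

The other two theorems in the introduction of \cite{St} also admit short proofs. We include these as applications; Theorem~\ref{A} does not depend on them.

\begin{thmA}[{\cite[Theorem~B]{St}}; Theorem~\ref{modules}]\label{B}
Let $\cS$ be rigid and let $\bM$ be an $\cS$-module category which preserves adjoint pairs and satisfies $\cS\star\bM=\bM$. Then $\hM$ is a unital $\hS$-module category.
\end{thmA}

\begin{thmA}[{\cite[Theorem~C]{St}}; Theorem~\ref{finite}]\label{C}
Let $\cS\neq0$ be a finitary rigid semigroup category over an algebraically closed field. Then $[\cS^{\op},\mathbf{vec}_\Bbbk]$ is a finite tensor category if and only if $\cS$ is simple transitive as a left and as a right module category over itself.
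\end{thmA}

For Theorem~\ref{B} we avoid the coherence result for adjunctions used in \cite{St}. For Theorem~\ref{C} we show that either of the two simplicity conditions suffices.

The contents are as follows:
\begin{itemize}
\item Section~\ref{s2} recalls the definitions and proves Theorem~\ref{A}. Subsection~\ref{s22} gives a formula for the isomorphism $J\simeq J'$.
\item Section~\ref{s3} proves Theorem~\ref{B}.
\item Section~\ref{s4} proves Theorem~\ref{C}.
\end{itemize}

\section{Rigid semigroup categories}\label{s2}

All categories and functors are linear over a field $\Bbbk$, and $\cS$ is a small semigroup category. We write $XY$ for $X\boxtimes Y$ and $fY$ for $f\boxtimes\id_Y$. Associators are suppressed, as Mac Lane's coherence theorem allows. A natural transformation $\alpha$ between functors of the form $H-$ or $\Id$ is a \emph{right module transformation} if $\alpha_{XY}=\alpha_XY$. Symmetrically, \emph{left module transformations} satisfy $\beta_{XY}=X\beta_Y$.

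\begin{definition}[{\cite[Section~2]{St}}]\label{adj}
An \emph{adjunction} in $\cS$ consists of objects $F,F^\vee$, left module transformations $\eta^l_X\colon X\to XF^\vee F$ and $\varepsilon^l_X\colon XFF^\vee\to X$, and right module transformations $\eta^r_X\colon X\to F^\vee FX$ and $\varepsilon^r_X\colon FF^\vee X\to X$, such that:
\begin{enumerate}[label=(\Roman*)]
\item $\eta^l,\varepsilon^l$ are the unit and counit of an adjunction $(-F^\vee)\dashv(-F)$;
\item $\eta^r,\varepsilon^r$ are the unit and counit of an adjunction $(F-)\dashv(F^\vee-)$;
\item $\varepsilon^r_F\circ\eta^l_F=\id_F$ and $\varepsilon^l_{F^\vee}\circ\eta^r_{F^\vee}=\id_{F^\vee}$;
\item $\eta^l_XY=X\eta^r_Y$ and $\varepsilon^l_XY=X\varepsilon^r_Y$ for all $X,Y$.
\end{enumerate}
We call $\cS$ \emph{rigid} if every object occurs as $F$ in some adjunction and as $F^\vee$ in some adjunction.
\end{definition}

Reversing the tensor product exchanges $F$ with $F^\vee$ and $l$ with $r$. Hence $\cS^{\rev}$ is rigid whenever $\cS$ is.

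Let $\hS=[\cS^{\op},\mathbf{Vec}_\Bbbk]$. Day convolution makes $\hS$ a semigroup category whose product is cocontinuous in each variable, and the Yoneda embedding is a fully faithful semigroup functor \cite{Day,IK}. We regard $\cS$ as a full subcategory of $\hS$. Every presheaf is canonically a colimit of representables, $P\simeq\int^HP(H)\otimes_\Bbbk H$. This has two standard consequences.
\begin{enumerate}[label=(D\arabic*)]
\item Sending $g$ to $(a\mapsto g\circ aX)$ is a bijection from morphisms $g\colon PX\to Q$ to families of linear maps $\Hom(H,P)\to\Hom(HX,Q)$ natural in $H\in\cS$.
\item Given two cocontinuous functors on $\hS$, a natural transformation between their restrictions to $\cS$ extends uniquely to $\hS$. In particular, isomorphisms extend to isomorphisms, and equations between such transformations can be checked on $\cS$.
\end{enumerate}
Finally, an object $I$ of a semigroup category is a unit as soon as $(I-)\simeq\Id\simeq(-I)$, see \cite[Sections~2.1--2.2]{EGNO}.

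\subsection{Local units}\label{s21}

Recall that $J(H)$ is the space of right module transformations $\alpha_X\colon HX\to X$. By the Yoneda lemma, $\alpha\in J(H)$ corresponds to a morphism $\bar\alpha\colon H\to J$. For $f\colon H'\to H$, the composite $\bar\alpha\circ f$ corresponds to $(\alpha_X\circ fX)_X$. By (D1), there is a unique \emph{evaluation} morphism
\[
\lambda_X\colon JX\to X\quad\text{such that}\quad\lambda_X\circ\bar\alpha X=\alpha_X\ \text{ for all }H\in\cS,\ \alpha\in J(H).
\]
It is natural in $X\in\cS$, because every $\alpha$ is.

\begin{definition}
A \emph{local unit} for $K\in\cS$ consists of an object $E\in\cS$, a left module transformation $\varepsilon^l_X\colon XE\to X$, a right module transformation $\varepsilon^r_X\colon EX\to X$, and a morphism $s\colon K\to EK$, such that
\[
\varepsilon^l_XY=X\varepsilon^r_Y\ \text{ for all }X,Y\in\cS,\qquad\text{and}\qquad\varepsilon^r_K\circ s=\id_K.
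\]
\end{definition}

\begin{lemma}\label{key}
If $K$ has a local unit, then $\lambda_K$ is invertible.
\end{lemma}

\begin{proof}
Let $e\colon E\to J$ correspond to $\varepsilon^r$, and put $\sigma=eK\circ s\colon K\to JK$. Then $\lambda_K\circ\sigma=\varepsilon^r_K\circ s=\id_K$.

For the other composite, let $\alpha\in J(H)$. Naturality of $\alpha$ gives the middle equality in
\[
\varepsilon^r_X\circ\alpha_EX=\varepsilon^r_X\circ\alpha_{EX}=\alpha_X\circ H\varepsilon^r_X=\alpha_X\circ\varepsilon^l_HX .
\]
This says that $e\circ\alpha_E=\bar\alpha\circ\varepsilon^l_H$ as morphisms $HE\to J$. Also by naturality, $s\circ\alpha_K=\alpha_EK\circ Hs$. Therefore
\begin{align*}
\sigma\circ\lambda_K\circ\bar\alpha K
&=eK\circ s\circ\alpha_K
=(e\circ\alpha_E)K\circ Hs\\
&=(\bar\alpha\circ\varepsilon^l_H)K\circ Hs
=\bar\alpha K\circ H(\varepsilon^r_K\circ s)
=\bar\alpha K .
\end{align*}
By (D1), $\sigma\circ\lambda_K=\id_{JK}$.
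\end{proof}

Whenever $\hS$ has a unit $\one$, we suppress its unitors too, and use the following form of a familiar fact.

\begin{observation}\label{obs}
Suppose that $\hS$ is monoidal, and let $P,Q\in\hS$. Every right module transformation $(\tau_X\colon PX\to QX)_{X\in\cS}$ is of the form $\tau_X=tX$ for a unique $t\colon P\to Q$.
\end{observation}

\begin{proof}
By (D2), $\tau$ extends uniquely to $\hS$, and the equation $\tau_{XY}=\tau_XY$ continues to hold there. Taking $X=\one$ shows that $t=\tau_\one$ works. Any other choice $t'$ gives the same extension, so $t'=t'\one=\tau_\one$.
\end{proof}

\begin{theorem}\label{main}
If $\cS$ is rigid, then $\hS$ is monoidal with unit $J\simeq J'$, and every object of $\cS$ is rigid in $\hS$.
\end{theorem}

\begin{proof}
Let $K\in\cS$ and choose an adjunction $(K,K^\vee)$. By (III) and (IV), its counits form a local unit for $K$, with $E=KK^\vee$ and $s=\eta^l_K$. Lemma~\ref{key} and (D2) now give $(J-)\simeq\Id$ on $\hS$. The same argument in $\cS^{\rev}$ gives $(-J')\simeq\Id$. Thus
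\[
J\simeq JJ'\simeq J',
\]
and this object is a unit $\one$.

Consider any adjunction $(F,F^\vee)$ in $\cS$. By Observation~\ref{obs}, we have $\eta^r_X=\eta X$ and $\varepsilon^r_X=\varepsilon X$ for some $\eta\colon\one\to F^\vee F$ and $\varepsilon\colon FF^\vee\to\one$. The triangle identities in (II) say that $\varepsilon F\circ F\eta$ and $F^\vee\varepsilon\circ\eta F^\vee$ become identities when tensored on the right with any $X\in\cS$. By uniqueness in Observation~\ref{obs}, they are identities. So $(F,F^\vee)$ is a dual pair in $\hS$, and every object of $\cS$ has both duals there.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\begin{remark}
The first paragraph of the proof shows that $\hS$ is monoidal whenever every object has a local unit both in $\cS$ and in $\cS^{\rev}$. For additive $\cS$, the converse holds. Indeed, $\one$ is a quotient of a direct sum $\bigoplus_iH_i$ of representables, so each $K\in\cS$ is a quotient of $\bigoplus_iH_iK$. As $K$ is representable, $\id_K$ lifts to a finite subsum. This gives $E\in\cS$ and $u\colon E\to\one$ such that $uK$ has a section $s$. Then $\varepsilon^l_X=Xu$ and $\varepsilon^r_X=uX$ define a local unit for $K$. The same argument applies to $\cS^{\rev}$.
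\end{remark}

\subsection{Comparison of the two candidates}\label{s22}

\begin{corollary}
Let $\cS$ be rigid. There is an isomorphism $J\to J'$ which sends $\alpha\in J(H)$ to the transformation $\beta$ given by
\[
\beta_K=\varepsilon^r_K\circ K\alpha_{K^\vee K}\circ\eta^l_{KH}\colon\ KH\longrightarrow K,
\]
where $\eta^l$ and $\varepsilon^r$ belong to any adjunction $(K,K^\vee)$.
\end{corollary}

\begin{proof}
Observation~\ref{obs} and its mirror image identify both $J(H)$ and $J'(H)$ with $\Hom(H,\one)$, naturally in $H$. A morphism $u\colon H\to\one$ corresponds to $\alpha_X=uX$ and to $\beta_X=Xu$, so $\beta_XY=X\alpha_Y$. By (III) and naturality of $\eta^l$,
\[
\beta_K=\varepsilon^r_K\circ\eta^l_K\circ\beta_K
=\varepsilon^r_K\circ\beta_KK^\vee K\circ\eta^l_{KH}
=\varepsilon^r_K\circ K\alpha_{K^\vee K}\circ\eta^l_{KH}.\qedhere
\]
\end{proof}

\section{Unital lifts of module categories}\label{s3}

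Let $\cS$ be rigid and let $\bM$ be a small left $\cS$-module category. The action $\star$ extends to an associative action of $\hS$ on the presheaf category $\hM$, cocontinuous in each variable. This action is unital as soon as $(\one\star-)\simeq\Id$, see \cite[Section~7.1]{EGNO}.

Following \cite{St}, we write $\cS\star\bM=\bM$ if every object of $\bM$ is a summand of a finite direct sum of objects $K\star Y$, with $K\in\cS$ and $Y\in\bM$. We say that $\bM$ \emph{preserves adjoint pairs} if $K\star-$ is left adjoint to $K^\vee\star-$ for every adjunction $(K,K^\vee)$. No condition is placed on the unit and counit of this adjunction of functors.

\begin{theorem}\label{modules}
If $\cS\star\bM=\bM$ and $\bM$ preserves adjoint pairs, then $\hM$ is a unital $\hS$-module category.
\end{theorem}

\begin{proof}
First, the functors $G\star-$, for $G\in\cS$, are jointly faithful on $\bM$. Indeed, if $g\colon X\to X'$ is non-zero, then $g\circ p\neq0$ for some $p\colon K\star Y\to X$. The adjunct $Y\to K^\vee\star X'$ of $g\circ p$ is non-zero and factors through $K^\vee\star g$. So $K^\vee\star g\neq0$.

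Now write out the unitors $l_K\colon\one K\to K$ and $r_G\colon G\one\to G$ of $\hS$, which satisfy $Gl_K=r_GK$. Consider the isomorphisms
\[
\theta_{K,Y}=l_K\star Y\colon\ \one\star(K\star Y)\to K\star Y .
\]
We claim that every morphism $g\colon K\star Y\to K'\star Y'$ satisfies
\[
g\circ\theta_{K,Y}=\theta_{K',Y'}\circ(\one\star g).
\]
The source and target of these composites are representable, so we may check the equation after applying each $G\star-$. Since $G\star\theta_{K,Y}=r_G\star(K\star Y)$, it then becomes the interchange law for $r_G$ and $g$.

Thus $(\one\star-)\simeq\Id$ on the full subcategory of objects $K\star Y$. This isomorphism extends to finite direct sums and their summands, hence to $\bM$, and then to $\hM$ by (D2).
\end{proof}

\section{Finite tensor categories and simple unit objects}\label{s4}

Let $\Bbbk$ be algebraically closed. Let $\cS\neq0$ be rigid and \emph{finitary}, that is, equivalent to the category of finitely generated projective modules over a finite-dimensional algebra. Let $P_1,\dots,P_n$ represent its indecomposable objects, and put $G=\bigoplus_iP_i$.

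The category $\cC=[\cS^{\op},\mathbf{vec}_\Bbbk]$ is finite abelian, and $\cS$ is its subcategory of projectives. It consists of the cokernels of morphisms of $\cS$, so it is closed under Day convolution. It contains $J$, because $\alpha\in J(H)$ is determined by $\alpha_G$. By Theorem~\ref{main}, $\cC$ is monoidal and the objects of $\cS$ are rigid in it. Tensoring with them on either side is therefore exact. Since $\one$ is a quotient of some $G^{\oplus m}$, the exact functors $G-$ and $-G$ kill no non-zero object, so they are faithful.

A \emph{left ideal} of $\cS$ is an ideal of the underlying category which is stable under $H-$ for all $H\in\cS$. The left module category $\cS$ is \emph{simple transitive} \cite{MM} if $0$ and $\cS$ are the only left ideals. The next lemma is a variant of the correspondence between tensor ideals and subfunctors of $\Hom(\one,-)$ in \cite{Co1}.

\begin{lemma}\label{simple}
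The left module category $\cS$ is simple transitive if and only if $\one$ is simple in $\cC$.
\end{lemma}

\begin{proof}
Suppose that $\one$ is simple, and let $f\colon P\to Q$ be a non-zero morphism in a left ideal. Let ${}^\vee Q$ be the left dual of $Q$. The adjunct $u=\varepsilon\circ{}^\vee Qf\colon{}^\vee QP\to\one$ of $f$ is non-zero, hence epic. For $R\in\cS$, the morphism $Ru$ lies in the ideal and is an epimorphism onto the projective $R$. It splits, so the ideal contains $\id_R$.

Conversely, suppose that $\cS$ is simple transitive, and let $\pi\colon\one\to Y$ be an epimorphism with $Y\neq0$. The left ideal $\{f\mid fY=0\}$ does not contain $\id_G$, so it is zero. Let $u\colon P\to\one$ satisfy $\pi\circ u=0$, with $P\in\cS$. Then $uY\circ P\pi=\pi\circ u=0$, and $P\pi$ is epic, so $uY=0$. Hence $Gu$ lies in our ideal, so $Gu=0$ and $u=0$. Thus $\ker\pi=0$.
\end{proof}

The following argument is that of \cite[Theorem~11]{KMMZ}, also presented in \cite[Subsection~4.1]{St}. We use eigenvectors in place of the idempotent used there.

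\begin{lemma}\label{proj}
If the left module category $\cS$ is simple transitive, then $GX$ is projective for every $X\in\cC$.
\end{lemma}

\begin{proof}
The morphisms factoring through a finite direct sum of copies of $GP_j$ form a non-zero left ideal. So every $P_i$ is a summand of $GP_j$. Hence the operator $N[F]=[GF]$ on the real split Grothendieck group of $\cS$ has a matrix with positive entries. The Perron--Frobenius theorem gives $d>0$, a vector $v=\sum_iv_i[P_i]$ and a linear form $\ell$ such that
\[
Nv=dv,\qquad\ell\circ N=d\ell,\qquad v_i>0,\qquad\ell[P_i]>0 .
\]
For $F\in\cS$, let $Q_F\to FX$ be a projective cover. Then $c[F]=\ell[Q_F]$ defines a linear form $c$. The map $GQ_F\to GFX$ is an epimorphism from a projective. Thus $c[GF]\leq\ell[GQ_F]=d\,c[F]$, with equality only if this map is a projective cover. Since $c(Nv)=d\,c(v)$ and all $v_i$ are positive, equality holds for every $F=P_i$, and hence for $F=G$.

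Take a projective presentation $Q'\xrightarrow{f}Q_G\to GX\to0$. Both $Q_G\to GX$ and $GQ_G\to GGX$ are projective covers, so $f$ and $Gf$ lie in the radical of $\cS$. The same then holds for $Hf$, for every $H\in\cS$. The left ideal generated by $f$ is therefore proper. So $f=0$, and $GX\simeq Q_G$.
\end{proof}

\begin{theorem}\label{finite}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\cC$ is a finite tensor category, that is, $\cC$ is rigid and $\operatorname{End}(\one)=\Bbbk$;
\item $\one$ is simple;
\item $\cS$ is simple transitive as a left module category;
\item $\cS$ is simple transitive as a right module category.
\end{enumerate}
\end{theorem}

\begin{proof}
The unit of a tensor category is simple \cite[Theorem~4.3.8]{EGNO}, so (a) implies (b). Lemma~\ref{simple} and its mirror image show that (b), (c) and (d) are equivalent. Assume that they hold. Then $\operatorname{End}(\one)=\Bbbk$ by Schur's lemma. We deduce rigidity by a standard argument, compare \cite[Section~2]{BEO}.

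Let $X\in\cC$. By Lemma~\ref{proj}, the functor $GX-$ is exact. Since $G-$ is exact and faithful, $X-$ is exact. Symmetrically, so is $-X$.

Write $X=\operatorname{coker}(f\colon P'\to P)$ with $P,P'\in\cS$, and put $X^\vee=\ker(f^\vee\colon P^\vee\to P'^\vee)$. By exactness, the bijection $\Hom(PY,Z)\simeq\Hom(Y,P^\vee Z)$ restricts to a natural bijection
\[
\Hom(XY,Z)\simeq\Hom(Y,X^\vee Z),
\]
the two sides being the kernels of the maps induced by $f$ and $f^\vee$. Like the bijection it restricts, it commutes with tensoring on the right. So the unit and counit of this adjunction are right module transformations, and their components at $\one$ exhibit $X^\vee$ as a right dual of $X$. Left duals are obtained symmetrically.
\end{proof}

\end{document}
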